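\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label={\normalfont(\roman*)},leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\lcm}{lcm}
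\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title{A sharp threshold in the asymptotic Cobham theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We replace the finiteness of the kernels in Konieczny's asymptotic version of Cobham's theorem by polynomial growth conditions, and we find the optimal exponents for every family of bases. We also prove his conjecture on the sets of bases in which a sequence can be asymptotically automatic.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background}
The \emph{$k$-kernel} of a sequence $f\colon\NN_0\to\Omega$ over a finite alphabet is the family of sequences $n\mapsto f(k^\alpha n+r)$ with $\alpha\geq0$ and $0\leq r<k^\alpha$, and $f$ is $k$-automatic when this family is finite \cite{AS}. Cobham \cite{Cob} proved that only eventually periodic sequences are automatic in two multiplicatively independent bases.

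Write $f\simeq g$ if $f$ and $g$ differ on a set of density zero, and let $Sf(n)=f(n+1)$. After a density version of Cobham's theorem was found by Byszewski and Konieczny \cite{BK}, Konieczny \cite{Kon23} defined $f$ to be \emph{asymptotically $k$-automatic} if its $k$-kernel is finite modulo $\simeq$. His main theorem states that a sequence with this property in two multiplicatively independent bases is \emph{asymptotically shift-invariant}, by which we mean that $S^qf\simeq f$ for some $q\geq1$. The sequel \cite{Kon24} gives a variant for asymptotically regular sequences and constrains the set of bases in which one sequence can be asymptotically automatic. Quantitative questions of another kind, about finite prefixes in several bases, are studied in \cite{Sha} and \cite{MRSS}.

The proof in \cite{Kon23} reduces the problem to Cobham's theorem, and for this it needs both kernels to be finite modulo $\simeq$. We show that the conclusion survives when the kernels grow polynomially, and we determine exactly which exponents are allowed.

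\subsection{Growth of kernels}
We count the members of a kernel one level at a time.

\begin{definition}
For $K\in\NN$, let $\kappa_f(K)$ be the number of $\simeq$-classes among the sequences $n\mapsto f(Kn+r)$ with $0\leq r<K$. The \emph{growth exponent} of $f$ in base $k\geq2$ is
\[
\gamma_k(f)=\limsup_{\alpha\to\infty}\frac{\log\kappa_f(k^\alpha)}{\log k^\alpha}\in[0,1].
\]
\end{definition}

If $f$ is asymptotically $k$-automatic, then $\kappa_f(k^\alpha)$ is bounded and $\gamma_k(f)=0$. If $S^qf\simeq f$, then $\kappa_f(K)\leq q$ for all $K$. The next example, which is verified in Section \ref{sec:extremal}, shows that a power saving in two bases need not imply shift-invariance.

\begin{example}\label{ex:six}
Let $f(n)$ be the parity of the number of trailing zeros of $n$ in base $6$. Then $f$ is not asymptotically shift-invariant, while $\gamma_2(f)\leq\log3/\log6$ and $\gamma_3(f)\leq\log2/\log6$.
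\end{example}

The two bounds add up to $1$, which turns out to be the least possible value of $\gamma_2+\gamma_3$. For general bases the answer depends on their prime factors. Let $\nu_p$ denote the $p$-adic valuation. To each $k\geq2$ we attach a probability distribution $\pi_k$ on the primes, and we compare distributions by the total variation distance:
\[
\pi_k(p)=\frac{\nu_p(k)\log p}{\log k},\qquad
\Delta(v,w)=\frac12\sum_p|v(p)-w(p)|=1-\sum_p\min\big(v(p),w(p)\big).
\]
Put $\tau(k,l)=\Delta(\pi_k,\pi_l)$. This number is positive exactly when $k$ and $l$ are multiplicatively independent, and it equals $1$ exactly when they are coprime.

\subsection{New results}
Our main theorem treats all bases at once.

\begin{alphatheorem}\label{thm:A}
Let $\Omega$ be a finite set.
\begin{enumerate}
\item If $f\colon\NN_0\to\Omega$ is not asymptotically shift-invariant, then there is a probability distribution $w$ on the primes such that
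\[
\gamma_k(f)\geq\Delta(\pi_k,w)\quad\text{for all }k\geq2.
\]
\item Conversely, for each probability distribution $w$ on the primes there is a sequence $f\colon\NN_0\to\{0,1\}$ which is not asymptotically shift-invariant and satisfies
\[
\kappa_f(k^\alpha)=O_{k,w}\big(k^{\alpha\Delta(\pi_k,w)}\big)\quad\text{for all }k\geq2.
\]
\end{enumerate}
\end{alphatheorem}

Thus, given any set $B$ of bases and exponents $a_k\geq0$, the bounds $\kappa_f(k^\alpha)=O_k(k^{a_k\alpha})$ for $k\in B$ force asymptotic shift-invariance if and only if the closed balls with centres $\pi_k$ and radii $a_k$ have no common point. Two cases deserve a separate statement.

\begin{corollary}\label{cor:main}
A sequence $f$ over a finite alphabet is asymptotically shift-invariant if either of the following holds:
\begin{enumerate}
\item $\gamma_k(f)+\gamma_l(f)<\tau(k,l)$ for some $k,l\geq2$;
\item $\gamma_{k_1}(f)+\dots+\gamma_{k_s}(f)<s-1$ for some pairwise coprime $k_1,\dots,k_s\geq2$.
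\end{enumerate}
For every choice of the bases, both statements become false if equality is allowed.
\end{corollary}

\begin{proof}
Suppose that $f$ is not asymptotically shift-invariant, and take $w$ from Theorem \ref{thm:A}(i). The triangle inequality gives $\gamma_k(f)+\gamma_l(f)\geq\tau(k,l)$. Also $1-\gamma_{k_i}(f)\leq\sum_{p\mid k_i}w(p)$, and for pairwise coprime bases the right-hand sides add up to at most $1$. For the last claim, apply Theorem \ref{thm:A}(ii) to any convex combination of $\pi_k,\pi_l$, or of $\pi_{k_1},\dots,\pi_{k_s}$.
\end{proof}

The main theorem of \cite{Kon23} is contained in the case $\gamma_k(f)=\gamma_l(f)=0$. In bases $2$ and $3$ it is enough to assume $\kappa_f(K)=O(K^\theta)$ along the powers of each base with some $\theta<1/2$. In bases $2$, $3$ and $5$, any $\theta<2/3$ suffices.

We can also say something at the critical exponent.

\begin{alphatheorem}\label{thm:B}
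Let $k,l\geq2$ be multiplicatively independent, put $\tau=\tau(k,l)$, and let $f$ be a sequence over a finite alphabet. Each of the following conditions is equivalent to asymptotic shift-invariance of $f$.
\begin{enumerate}
\item If $K_j$ and $L_j$ are the least powers of $k$ and $l$ which are at least $2^j$, then
\[
\sum_{j=0}^\infty\frac{\kappa_f(K_j)\,\kappa_f(L_j)}{2^{\tau j}}<\infty.
\]
\item $\kappa_f(k^\alpha)=O(1)$ and $\kappa_f(l^\beta)=o(l^{\tau\beta})$.
\end{enumerate}
\end{alphatheorem}

By (ii), if we keep the hypothesis of \cite{Kon23} in base $k$, then the hypothesis in base $l$ can be weakened to $\kappa_f(l^\beta)=o(l^{\tau\beta})$. Here $o$ cannot be replaced by $O$, even for $k$-automatic $f$; see Proposition \ref{prop:extremal}.

Our last result shows that additional bases never upgrade the conclusion to periodicity. It is proved in \cite[Sec.~3]{Kon24} that the bases in which a given sequence is asymptotically automatic are those whose exponent vectors $(\nu_p(k))_p$ lie in some rational vector space, and it is conjectured there that every space occurs. We confirm this.

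\begin{alphatheorem}\label{thm:C}
Let $\cV$ be a vector subspace of $\bigoplus_p\QQ$. There is a sequence $f\colon\NN_0\to\{0,1\}$ with $Sf\simeq f$, not asymptotically equal to any periodic sequence, such that for every $k\geq2$,
\[
f\text{ is asymptotically $k$-automatic}\iff(\nu_p(k))_p\in\cV.
\]
\end{alphatheorem}

In particular, both questions in \cite[Sec.~1.4]{Kon23} have positive answers. A sequence can be asymptotically automatic in bases $2$ and $3$ but not $5$. It can also be asymptotically automatic in bases $2$, $3$ and $5$, or indeed in all bases, without being asymptotically periodic.

The proofs of Theorems \ref{thm:A} and \ref{thm:B} do not use Cobham's theorem. If $f$ is not asymptotically shift-invariant, Hankel determinants supply scales $N$ at which $N$ consecutive factors of length $4N$ are often linearly independent. After a linear change of coordinates, a random such factor has von Neumann entropy $\log N+O(1)$. If $\kappa_f(K)$ is small, the factor carries much information about its position modulo $K$. Strong subadditivity lets us divide the available information among the primes, and the shares form the distribution $w$.

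\subsection{Future directions}
Theorem \ref{thm:A} settles the exponents, and Theorem \ref{thm:B}(ii) gives the exact order of magnitude at the ends of the critical segment for two bases. Inside that segment, a factor of $(\log K)^{1+\varepsilon}$ separates Theorem \ref{thm:B}(i) from our examples. We have not been able to remove it. The simplest open case is the following.

\begin{question}
Do the bounds $\kappa_f(2^\alpha)=o(2^{\alpha/2})$ and $\kappa_f(3^\beta)=o(3^{\beta/2})$ imply that $f$ is asymptotically shift-invariant?
\end{question}

\section{Preliminaries}\label{sec:prelim}

We write $\rad(K)$ for the product of the primes dividing $K$, and $x[a,b)$ for the word $(x(a),\dots,x(b-1))$. Renaming the letters changes none of the notions above, so we assume throughout that $\Omega\subset\RR$.

\subsection{Blocks and invariant measures}
Fix $f\colon\NN_0\to\Omega$. Call $v\in\Omega^K$ \emph{frequent} if the set of $n$ with $f[Kn,Kn+K)=v$ has positive upper density. Let $V_K\subset\RR^K$ be the span of the frequent words, and put $\rk_f(K)=\dim V_K$. If $f(Kn+r)=f(Kn+r')$ for almost all $n$, then $v(r)=v(r')$ for all $v\in V_K$. Hence
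\begin{equation}\label{eq:rank}
\rk_f(K)\leq\kappa_f(K).
\end{equation}
All our lower bounds will be proved for $\rk_f$.

Let $\widehat\ZZ$ be the group of profinite integers, and let $T(x,z)=(Sx,z+1)$ act on the compact space $\Omega^{\NN_0}\times\widehat\ZZ$. We identify a set $A\subset\Omega^{\NN_0}$ with $A\times\widehat\ZZ$. If $\mu$ is a $T$-invariant Borel probability measure, then $z\bmod K$ is uniformly distributed, and for all $n\geq0$ and Borel sets $A\subset\Omega^{\NN_0}$ we have
\begin{equation}\label{eq:stationary}
\mu(x\in A\mid z\equiv n\bmod K)=\mu(S^nx\in A\mid z\equiv0\bmod K).
\end{equation}
We call such a measure \emph{admissible} if
\begin{equation}\label{eq:admissible}
\mu\big(z\equiv0\bmod K\text{ and }x[0,K)\notin V_K\big)=0\quad\text{for all }K\in\NN.
\end{equation}
The sets in \eqref{eq:admissible} are clopen, and the orbit of $(f,0)$ visits each of them with density zero. Therefore every weak limit point of the measures $\frac1M\sum_{n<M}\delta_{(S^nf,n)}$ is admissible. Admissibility is also preserved by conditioning on an invariant set of positive measure.

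\begin{lemma}\label{lem:dichotomy}
If $f$ is not asymptotically shift-invariant, then at least one of the following holds.
\begin{enumerate}
\item For some admissible measure, $x$ is almost surely not eventually periodic.
\item There are periodic sequences $y\in\Omega^{\NN_0}$ with arbitrarily large least period such that, for some admissible measure depending on $y$, $x$ is almost surely a shift of $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $m\in\NN$ we have $S^{m!}f\not\simeq f$, so one of the limit points above, say $\mu_m$, gives positive measure to the event $x(0)\neq x(m!)$. The sequences which are not eventually periodic form an invariant set. If it has positive measure for some $\mu_m$, then conditioning gives (i).

Otherwise, the law of $x$ under each $\mu_m$ is carried by a countable set, so it has an atom $y$ with $y(0)\neq y(m!)$. By Poincar\'e recurrence $y$ is periodic. Its least period does not divide $m!$ and hence exceeds $m$. The orbit of $y$ is invariant up to a null set, and conditioning on it gives (ii).
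\end{proof}

\subsection{Hankel determinants}
For a real sequence $x$ with at least $2R-1$ terms, let $H_R(x)=\det(x(i+j))_{0\leq i,j<R}$, with $H_0(x)=1$. By a \emph{recurrence of order $R$} we mean a relation
\begin{equation}\label{eq:rec}
x(n+R)=\sum_{i<R}c_i\,x(n+i).
\end{equation}
The next lemma is classical and goes back to Kronecker. We give the proof because we need a version for finite words.

\begin{lemma}\label{lem:hankel}
Let $x$ be a finite or infinite real sequence.
\begin{enumerate}
\item Suppose that $0\leq R<M$, $H_R(x)\neq0$, and $H_N(x)=0$ for $R<N\leq M$. Then \eqref{eq:rec} holds for all $0\leq n<M$, with coefficients determined by $x[0,2R)$.
\item Suppose that $x$ is infinite and satisfies \eqref{eq:rec} for all $n\geq0$. Then there is $R'\leq R$ such that for all $s\geq R$ we have $H_{R'}(S^sx)\neq0$ and $H_N(S^sx)=0$ for all $N>R'$.
\end{enumerate}
\end{lemma}

\begin{proof}
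(i) Since $H_R(x)\neq0$, there are unique $c_i$ such that $e(n):=x(n+R)-\sum_{i<R}c_ix(n+i)$ vanishes for $n<R$. Suppose that $n<M$ is the first index with $e(n)\neq0$. In the matrix defining $H_{n+1}(x)$, column operations replace the entry in position $(i,j)$ by $e(i+j-R)$ for all $j\geq R$. The new entries vanish for $i+j<n+R$, and in particular for $i<R$. They equal $e(n)$ for $i+j=n+R$. Thus $H_{n+1}(x)=\pm H_R(x)e(n)^{n+1-R}\neq0$, a contradiction.

(ii) Let $U_s$ be the span of the sequences $S^nx$ with $n\geq s$. Then $\dim U_0\leq R$ and $U_{s+1}=SU_s\subset U_s$, so $U_s=U_R$ for $s\geq R$. Put $R'=\dim U_R$ and let $s\geq R$. Any $N>R'$ shifts of $S^sx$ are linearly dependent, so $H_N(S^sx)=0$. Since $S^sx$ is a cyclic vector for $S$ on $U_R$, the sequences $S^sx,\dots,S^{s+R'-1}x$ form a basis. By the Cayley--Hamilton theorem, an element of $U_R$ is determined by its first $R'$ terms. Hence $H_{R'}(S^sx)\neq0$.
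\end{proof}

In particular, if $x\in\Omega^{\NN_0}$ and $H_N(x)=0$ for all $N>R$, then $x$ satisfies a recurrence of order at most $R$. It is then eventually periodic, with period at most $|\Omega|^R$.

\subsection{Entropy}
All random variables in this subsection take finitely many values. We write $\Ent(\xi)$ for the Shannon entropy of $\xi$. For a positive semidefinite matrix $\rho$ of trace $1$, we write $\Ent(\rho)=-\tr(\rho\log\rho)$ for its von Neumann entropy. Looking at the eigenvalues, we see that
\begin{equation}\label{eq:ent-basic}
-\log\|\rho\|\leq\Ent(\rho)\leq\log\operatorname{rank}\rho,
\end{equation}
where $\|\rho\|$ is the operator norm. We use two standard facts; see \cite[Secs.~11.3 and 11.4]{NC}. First, a convex combination satisfies
\[
0\leq\Ent\Big(\sum_it_i\rho_i\Big)-\sum_it_i\Ent(\rho_i)\leq-\sum_it_i\log t_i.
\]
Second, a matrix $\rho_{123}$ as above on a threefold tensor product and its partial traces satisfy the strong subadditivity inequality of Lieb and Ruskai \cite{LR}:
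\[
\Ent(\rho_{123})+\Ent(\rho_2)\leq\Ent(\rho_{12})+\Ent(\rho_{23}).
\]

Let $u$ be a random unit vector in $\RR^m$. For a random variable $\xi$ on the same probability space, put
\begin{equation}\label{eq:def-h}
h(\xi)=\Ent(\xi)+\sum_a\PP(\xi=a)\Ent\big(\EE[uu^{\top}\mid\xi=a]\big).
\end{equation}
This depends only on the partition defined by $\xi$. It is the entropy of the block-diagonal matrix $\EE[e_\xi e_\xi^{\top}\otimes uu^{\top}]$, where $(e_a)$ is an orthonormal basis indexed by the values of $\xi$. For any $\xi,\zeta,\zeta'$ we have
\begin{gather}
h(\xi)\leq h(\xi,\zeta)\leq h(\xi)+\Ent(\zeta\mid\xi),\label{eq:mono}\\
h(\xi,\zeta,\zeta')+h(\xi)\leq h(\xi,\zeta)+h(\xi,\zeta').\label{eq:ssa}
\end{gather}
Indeed, \eqref{eq:mono} is the first fact applied conditionally on each value of $\xi$. Inequality \eqref{eq:ssa} is the second fact, with the three factors corresponding to $\zeta$, $(\xi,u)$ and $\zeta'$.

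To produce vectors of large entropy we use a weak form of the radial isotropic position, which appears in the work of Tyler \cite{Tyl}, Barthe \cite{Bar} and Forster \cite{For}. The proof is a penalised version of the usual variational argument.

\begin{lemma}\label{lem:isotropic}
Let $(u_0,\dots,u_{N-1})$ be a random tuple of linearly independent vectors in $\RR^m$. Let $u=u_I$, where $I$ is uniform in $\{0,\dots,N-1\}$ and independent of the tuple. Then there is an invertible matrix $B$ such that $\hat u=Bu/|Bu|$ satisfies $\|\EE[\hat u\hat u^{\top}]\|\leq2/N$.
\end{lemma}

\begin{proof}
For a positive definite matrix $A$ with eigenvalues $\lambda_1\leq\dots\leq\lambda_m$, let
\[
\Phi(A)=\tr A-\log\det A+\frac N2\,\EE\log(u^{\top}Au).
\]
Let $U$ be the matrix with columns $u_i$. Hadamard's inequality and eigenvalue interlacing give
\[
\prod_{i<N}u_i^{\top}Au_i\geq\det(U^{\top}AU)\geq\lambda_1\cdots\lambda_N\det(U^{\top}U).
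\]
Hence, for a constant $C$ independent of $A$,
\[
\Phi(A)\geq\sum_{i\leq N}\big(\lambda_i-\tfrac12\log\lambda_i\big)+\sum_{i>N}(\lambda_i-\log\lambda_i)-C.
\]
Each summand is bounded below and tends to infinity as $\lambda_i$ tends to $0$ or $\infty$. So $\Phi$ attains its minimum, and at a minimiser
\[
\Id-A^{-1}+\frac N2\,\EE\Big[\frac{uu^{\top}}{u^{\top}Au}\Big]=0.
\]
Multiplying on both sides by $B=A^{1/2}$ gives $\EE[\hat u\hat u^{\top}]=\frac2N(\Id-A)$. The left-hand side is positive semidefinite, and all eigenvalues of the right-hand side are less than $2/N$.
\end{proof}

\section{Examples with slowly growing kernels}\label{sec:extremal}

In this section we prove Theorem \ref{thm:A}(ii). Let $1=q_0<q_1<\cdots$ be integers with $q_i\mid q_{i+1}$. Put $f(0)=0$ and
\begin{equation}\label{eq:chain}
f(n)=\max\{i: q_i\mid n\}\bmod2\qquad(n\geq1).
\end{equation}

\begin{lemma}\label{lem:chain}
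The sequence \eqref{eq:chain} is not asymptotically shift-invariant. For all $K\geq1$ and $I\geq0$ it satisfies
\[
\kappa_f(K)\leq\frac K{\gcd(K,q_I)}+\sum_{i<I}\frac{q_i}{\gcd(K,q_i)}.
\]
\end{lemma}

\begin{proof}
Given $q\geq1$, choose $i$ with $q_i>q$. For every multiple $n$ of $q_i$ we have $f(n+q)=f(q)$. On the other hand, $f$ takes each of its two values on a set of multiples of $q_i$ of positive density. Thus $S^qf\not\simeq f$.

Let $g_i=\gcd(K,q_i)$. There are $K/g_I$ integers $0\leq r<K$ divisible by $g_I$. For each remaining $r$ there is $i<I$ with $g_i\mid r$ and $g_{i+1}\nmid r$. Then $Kn+r$ is never divisible by $q_{i+1}$, so the sequence $n\mapsto f(Kn+r)$ is determined by $i$ and $r\bmod q_i$. For a given $i$, this residue has at most $q_i/g_i$ possible values.
\end{proof}

\begin{proposition}\label{prop:extremal}
For each probability distribution $w$ on the primes, the $q_i$ can be chosen so that $\kappa_f(k^\alpha)=O_{k,w}(k^{\alpha\Delta(\pi_k,w)})$ for all $k\geq2$. If $w=\pi_b$ for an integer $b\geq2$, one can take $q_i=b^i$, and then $f$ is $b$-automatic.
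\end{proposition}

\begin{proof}
If $w$ is of the form $\pi_b$, fix such a $b$. Otherwise let $b=2$. For $j\geq0$ put
\[
Q_j=\prod_pp^{\lfloor j\,w(p)\log b/\log p\rfloor}.
\]
The product is finite, $Q_j\mid Q_{j+1}$, $Q_j\leq b^j$ and $Q_j\to\infty$. Let $q_0<q_1<\cdots$ be the distinct values of $Q_j$. If $w=\pi_b$, then $Q_j=b^j$ and $f$ is the parity of the number of trailing zeros in base $b$, which is $b$-automatic.

Fix $k$, and write $a=\Delta(\pi_k,w)$ and $K=k^\alpha$. If $a=0$, then $w=\pi_k=\pi_b$. In this case $k$ and $b$ are multiplicatively dependent, so $f$ is $k$-automatic and $\kappa_f(K)$ is bounded. Suppose that $a>0$. For every $j$,
\begin{align*}
\log\gcd(K,Q_j)&\geq\sum_{p\mid k}\Big(\min\big(\pi_k(p)\log K,\ w(p)\log b^j\big)-\log p\Big)\\
&\geq(1-a)\log\min(K,b^j)-\log k.
\end{align*}
Let $J$ be the least integer with $b^J\geq K$. Lemma \ref{lem:chain} with $q_I=Q_J$ gives
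\[
\kappa_f(K)\leq kK^a+k\sum_{j<J}b^{ja}=O_{k,w}(K^a).\qedhere
\]
\end{proof}

Example \ref{ex:six} is the case $w=\pi_6$. The case $w=\pi_k$ shows that Theorem \ref{thm:B}(ii) is optimal.

\section{Examples with a prescribed set of bases}\label{sec:bases}

In this section we prove Theorem \ref{thm:C}. Sequences depending on the fractional part of $\log_kn$ already occur in \cite{Kon24}. We use the fractional part of $t\log n$, where $t$ changes from one range of $n$ to the next. A similar use of $n^{it}$ underlies the counterexample of Matom\"aki, Radziwi{\l}{\l} and Tao to the original form of Elliott's conjecture \cite{MRT}. To hide the changes of $t$ from the upper density, we let the sequence fade to zero around each of them.

\begin{lemma}\label{lem:criterion}
Suppose that $Sf\simeq f$, and let $k\geq2$. Then $f$ is asymptotically $k$-automatic if and only if there is $\delta\geq1$ such that $f(k^\delta n)=f(n)$ for almost all $n$.
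\end{lemma}

\begin{proof}
For fixed $\alpha,r\geq0$ we have $f(k^\alpha n+r)=f(k^\alpha n)$ for almost all $n$. Hence the stated condition leaves at most $\delta$ classes in the $k$-kernel. Conversely, if there are finitely many classes, then there are $\alpha\geq0$ and $\delta\geq1$ with $f(k^{\alpha+\delta}n)=f(k^\alpha n)$ for almost all $n$. For each $0\leq r<k^\alpha$ and almost all $n$ we then get
\[
f\big(k^\delta(k^\alpha n+r)\big)=f(k^{\alpha+\delta}n)=f(k^\alpha n)=f(k^\alpha n+r).\qedhere
\]
\end{proof}

Let $\Gamma$ be the set of $k\geq2$ with $(\nu_p(k))_p\in\cV$. Let $l_1,l_2,\dots$ list the integers $l\geq2$ outside $\Gamma$, each infinitely often. If there are none, put $l_j=1$ and omit the second condition in \eqref{eq:kronecker} below.

By unique factorisation, $\log l$ lies outside the rational span of $\{\log k:k\in\Gamma\}$ whenever $l\geq2$ and $l\notin\Gamma$. Kronecker's approximation theorem therefore provides real numbers $t_j\geq10$ with
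\begin{equation}\label{eq:kronecker}
\|t_j\log k\|_{\RR/\ZZ}\leq\frac1j\quad(k\in\Gamma,\ k\leq j),\qquad
\Big\|t_j\log l_j-\frac12\Big\|_{\RR/\ZZ}\leq\frac1j.
\end{equation}
Choose $Y_1<Y_2<\cdots$ with $e^{Y_j}\geq jt_j$ and $Y_{j+1}-Y_j\geq j+\log(2l_j)$. We say that a real number $y$ belongs to \emph{stage $j$} if $Y_j\leq\log y<Y_{j+1}$, and in that case we put
\[
\theta(y)=\min\Big(\frac12,\ \frac{\log y-Y_j}j,\ \frac{Y_{j+1}-\log y}j\Big).
\]
Let $f(n)=0$ for $n<e^{Y_1}$. For $n$ in stage $j$, with $\{\cdot\}$ denoting the fractional part, let
\begin{equation}\label{eq:def-f}
f(n)=\begin{cases}1&\text{if }\{t_j\log n\}<\theta(n),\\0&\text{otherwise.}\end{cases}
\end{equation}

We need two counting estimates. If $X\geq1$, $t\geq10$ and $I\subset\RR/\ZZ$ is an arc, then
\begin{align}
\big|\{X\leq n<2X: t\log n\bmod1\in I\}\big|&=O(|I|X+t),\label{eq:count-up}\\
\big|\{X\leq n<2X:\{t\log n\}<\tfrac12\}\big|&\geq X/4-t/2.\label{eq:count-low}
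\end{align}
Indeed, the real solutions in \eqref{eq:count-up} form $O(t)$ intervals of length at most $2|I|X/t$. Those in \eqref{eq:count-low} include at least $t\log2-3/2\geq t/2$ disjoint intervals of length at least $X/(2t)$.

\begin{lemma}\label{lem:invariance}
The sequence \eqref{eq:def-f} satisfies $f(n+1)=f(n)$ for almost all $n$. For each $k\in\Gamma$ it satisfies $f(kn)=f(n)$ for almost all $n$.
\end{lemma}

\begin{proof}
Put $n'=n+1$ and $c=2$ for the first claim, and $n'=kn$ and $c=k$ for the second. Implied constants may depend on $c$. Let $X$ be large and in stage $j$, so that $t_j\leq X/j$. It suffices to show that $f(n')\neq f(n)$ for only $O(X/j)$ integers $n\in[X,2X)$. For such $n$, both $n$ and $n'$ lie in $[X,2cX)$.

Suppose first that $[X,2cX)$ is contained in stage $j$. Then $t_j\log n'$ and $t_j\log n$ differ by at most $1/j$ modulo $1$. This follows from $t_j/n\leq1/j$ in the first case and from \eqref{eq:kronecker} in the second. Both $\theta(n)$ and $\theta(n')$ equal $\theta(X)+O(1/j)$. So $f(n')\neq f(n)$ forces $t_j\log n$ to lie within $O(1/j)$ of $0$ or of $\theta(X)$ modulo $1$, and \eqref{eq:count-up} gives the required bound.

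Otherwise $e^{Y_{j+1}}\in[X,2cX)$. Since $j$ is large, this interval meets only stages $j$ and $j+1$. We have $\theta=O(1/j)$ on it, and $t_j,t_{j+1}=O(X/j)$. By \eqref{eq:count-up}, $f$ is non-zero at only $O(X/j)$ of its points. The bound follows because $n\mapsto n'$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Lemmas \ref{lem:criterion} and \ref{lem:invariance}, we have $Sf\simeq f$, and $f$ is asymptotically $k$-automatic for all $k\in\Gamma$.

Put $X_j=e^{Y_j+j/2}$. The interval $[X_j,2l_jX_j)$ lies in stage $j$, and $\theta=1/2$ on it. Let $l\geq2$ be outside $\Gamma$ and let $\delta\geq1$. Then $l^\delta\notin\Gamma$, so $l^\delta=l_j$ for infinitely many $j$. For these $j$ and $n\in[X_j,2X_j)$, condition \eqref{eq:kronecker} gives $f(l^\delta n)\neq f(n)$ unless $t_j\log n$ is within $1/j$ of $0$ or $1/2$ modulo $1$. By \eqref{eq:count-up} there are $O(X_j/j)$ exceptions. Thus $f(l^\delta n)\neq f(n)$ on a set of positive upper density, and by Lemma \ref{lem:criterion} the sequence $f$ is not asymptotically $l$-automatic.

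Finally, since $Sf\simeq f$, a periodic sequence asymptotically equal to $f$ would be constant. Estimate \eqref{eq:count-low} with $X=X_j$ shows that $f\not\simeq0$, and \eqref{eq:count-up} with $X=e^{Y_j}$ shows that $f\not\simeq1$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

It remains to prove Theorems \ref{thm:A}(i) and \ref{thm:B}. We deduce both from a statement about arbitrary moduli. For comparison, the indicator function of the multiples of $Q$ has $\rk(K)=\min(K,Q)/\gcd(K,Q)$.

\begin{theorem}\label{thm:moduli}
Suppose that $f\colon\NN_0\to\Omega$ is not asymptotically shift-invariant. Then there are an infinite set $\cD$ of powers of $2$ and integers $Q_N\geq N$ for $N\in\cD$ such that $\sum_{N\in\cD}N/Q_N=\infty$ and
\begin{equation}\label{eq:moduli}
\rk_f(K)\geq\frac{\min(K,N)}{12\rad(K)\gcd(K,Q_N)}\quad\text{for all }N\in\cD\text{ and }K\in\NN.
\end{equation}
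If $\rk_f(K)$ is bounded on an infinite set of $K$, we may also require that $N/Q_N$ does not tend to zero.
\end{theorem}

For $N\in\NN$, let $E_N$ be the set of $x\in\Omega^{\NN_0}$ for which the $N$ vectors
\[
x[i,i+4N)\in\RR^{4N},\qquad0\leq i<N,
\]
are linearly independent. We first show that these sets are often large, and then that a large $E_N$ yields \eqref{eq:moduli} with a small $Q_N$.

\subsection{Finding independent factors}
We begin with the observation that
\begin{equation}\label{eq:hankel-E}
H_R(S^sx)\neq0,\quad N\leq R<2N,\quad0\leq s\leq2N\quad\Longrightarrow\quad x\in E_N.
\end{equation}
Indeed, the first $N$ rows of this Hankel matrix are the restrictions of the vectors $x[i,i+4N)$ to the coordinates $s,\dots,s+R-1$. Let $\eta_N$ be the supremum of $\mu(E_N)$ over all admissible measures $\mu$.

\begin{proposition}\label{prop:scales}
Suppose that $f$ is not asymptotically shift-invariant. Then $\sum_j\eta_{2^j}=\infty$. If moreover $\rk_f(K)\leq d$ for infinitely many $K$, then $\limsup_j\eta_{2^j}\geq1/(20|\Omega|^d)$.
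\end{proposition}

\begin{proof}
Suppose first that case (ii) of Lemma \ref{lem:dichotomy} holds, and let $y$ be one of the periodic sequences found there. By Lemma \ref{lem:hankel}(ii) and periodicity, there is $R'$ such that $H_{R'}(S^sy)\neq0$ for all $s\geq0$, and $H_R(y)=0$ for all $R>R'$. The least period of $y$ is at most $|\Omega|^{R'}$, so $R'$ can be made arbitrarily large. By \eqref{eq:hankel-E}, we get $\eta_N=1$ for infinitely many powers $N$ of $2$, and both claims follow.

We may therefore fix an admissible $\mu$ as in case (i). By the remark after Lemma \ref{lem:hankel}, almost surely $H_R(x)\neq0$ for infinitely many $R$. By \eqref{eq:hankel-E}, almost every $x$ lies in infinitely many of the sets $E_{2^j}$. The Borel--Cantelli lemma gives the first claim.

For the second claim, fix $N_0\in\NN$. Choose $N_1\geq N_0$ so that the set
\[
A=\{x: H_R(x)=0\text{ for all }N_0\leq R\leq N_1\}
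\]
has $\mu(A)\leq1/40$. Take $K$ with $\rk_f(K)\leq d$, so large that $m=\lfloor K/9\rfloor$ satisfies $m\geq N_1$ and $m\geq K/10$. Let $\mu_0$ be $\mu$ conditioned on $z\equiv0\bmod K$. By \eqref{eq:stationary}, every Borel set $F\subset\Omega^{\NN_0}$ satisfies
\begin{equation}\label{eq:average}
\mu(F)=\frac1K\sum_{n<K}\mu_0(S^nx\in F).
\end{equation}

Call a position $0\leq n\leq K-2N_1$ \emph{bad} for a word $v\in\Omega^K$ if $H_R(v[n,K))=0$ for all $N_0\leq R\leq N_1$. By \eqref{eq:average} with $F=A$ and Markov's inequality, the word $x[0,K)$ has fewer than $K/20$ bad positions with $\mu_0$-probability at least $1/2$. This word lies almost surely in $V_K\cap\Omega^K$. That set has at most $|\Omega|^d$ elements, since some $\dim V_K$ coordinates determine a vector of $V_K$. Hence there is a word $v$ with fewer than $m$ bad positions such that
\[
\mu_0\big(x[0,K)=v\big)\geq\frac1{2|\Omega|^d}.
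\]

We will find a power of two $N>N_0/2$ and $m$ positions $n<K$ such that $S^nx\in E_N$ whenever $x$ begins with $v$. Then \eqref{eq:average} gives $\mu(E_N)\geq1/(20|\Omega|^d)$, which suffices because $N_0$ is arbitrary. Put $y=v[m,K)$, a word of length at least $8m$. Let $R$ be the largest integer with $0\leq R\leq4m$ and $H_R(y)\neq0$.

If $R>m$, let $N$ be the power of two with $N\leq R<2N$. By \eqref{eq:hankel-E} with $s=m-n$, all positions $0\leq n<m$ have the required property.

If $R\leq m$, then by Lemma \ref{lem:hankel}(i) the word $y[0,4m)$ is a prefix of an infinite real sequence $y'$ satisfying a recurrence of order $R$. Let $R'\leq R$ be given by Lemma \ref{lem:hankel}(ii) for $y'$. For $2m\leq n<3m$, the Hankel determinants of $v[n,K)$ and of $S^{n-m}y'$ agree in all sizes up to $m$. So for all these $n$ we have $H_{R'}(v[n,K))\neq0$, while the determinants of sizes $R'+1,\dots,m$ vanish. One of these $m$ positions is not bad, which forces $R'\geq N_0$. Let $N$ be the power of two with $N\leq R'<2N$. By \eqref{eq:hankel-E} with $s=0$, all positions $2m\leq n<3m$ have the required property.
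\end{proof}

\subsection{Dividing information among the primes}
The next lemma is the central step. The principle that a state of small entropy cannot be informative about many independent variables is familiar from Nayak's bound for quantum random access codes \cite{Nay}. The weights in the proof are the marginal vector of a supermodular function, as in Shapley's work on convex games \cite{Shap}.

\begin{lemma}\label{lem:information}
Let $u$ be a random unit vector in $\RR^m$ taking finitely many values, let $z$ be a random element of $\ZZ/D\ZZ$, and let $M,\eta>0$. Suppose that
\[
\|\EE[uu^{\top}]\|\leq\frac1M\qquad\text{and}\qquad\PP(z=r)\leq\frac1{\eta D}\quad\text{for all }r.
\]
Suppose also that for each $K\mid D$, conditionally on any value of $z\bmod K$, the vector $u$ lies in a subspace of dimension at most $d_K$. Then there is a positive integer $Q\leq m/\eta$ such that
\[
d_K\geq\frac M{\rad(K)\gcd(K,Q)}\quad\text{for all }K\mid D.
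\]
\end{lemma}

\begin{proof}
For $K\mid D$ let $h_K=h(z\bmod K)$, with $h$ as in \eqref{eq:def-h}, and put
\[
J(K)=\log K+h_1-h_K.
\]
Then $J(1)=0$. By \eqref{eq:ent-basic} and the hypotheses,
\[
\log M\leq h_1\leq\log m,\qquad h_K\leq\log K+\log d_K,\qquad h_D\geq\Ent(z)\geq\log(\eta D).
\]
It follows that
\begin{equation}\label{eq:J-bounds}
J(K)\geq\log(M/d_K),\qquad J(D)\leq\log(m/\eta).
\end{equation}
From \eqref{eq:mono} we obtain
\begin{equation}\label{eq:J-mono}
0\leq J(L)-J(K)\leq\log(L/K)\quad\text{whenever }K\mid L\mid D.
\end{equation}
For any $K,L\mid D$, apply \eqref{eq:ssa} to the residues of $z$ modulo $\gcd(K,L)$, $K$ and $L$. Together they define the same partition as the residue modulo $\lcm(K,L)$. Since $\gcd(K,L)\lcm(K,L)=KL$, we get
\begin{equation}\label{eq:J-super}
J(K)-J(\gcd(K,L))\leq J(\lcm(K,L))-J(L).
\end{equation}

Write $D=p_1^{e_1}\cdots p_s^{e_s}$ and $D_i=p_1^{e_1}\cdots p_i^{e_i}$, with $D_0=1$. Define
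\[
w_i=J(D_i)-J(D_{i-1})\geq0,\qquad Q=\prod_{i=1}^sp_i^{\lfloor w_i/\log p_i\rfloor}.
\]
Then $\log Q\leq\sum_iw_i=J(D)\leq\log(m/\eta)$.

Let $K\mid D$ and $G_i=\gcd(K,D_i)$. We have $\gcd(G_i,D_{i-1})=G_{i-1}$ and $\lcm(G_i,D_{i-1})\mid D_i$. Hence \eqref{eq:J-super} and \eqref{eq:J-mono} give $J(G_i)-J(G_{i-1})\leq w_i$. By \eqref{eq:J-mono}, the same difference is also at most $\nu_{p_i}(K)\log p_i$. Summing over $i$, we find
\[
J(K)\leq\sum_{i:\,p_i\mid K}\min\big(w_i,\ \nu_{p_i}(K)\log p_i\big)\leq\log\big(\rad(K)\gcd(K,Q)\big).
\]
Comparison with \eqref{eq:J-bounds} finishes the proof.
\end{proof}

\begin{proposition}\label{prop:one-scale}
Let $\mu$ be admissible, and suppose that $\eta=\mu(E_N)>0$. Then there is a positive integer $Q\leq4N/\eta$ such that
\begin{equation}\label{eq:one-scale}
\rk_f(K)\geq\frac{\min(K,N)}{12\rad(K)\gcd(K,Q)}\quad\text{for all }K\in\NN.
\end{equation}
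\end{proposition}

\begin{proof}
Draw $(x',z')$ from $\mu$ conditioned on $E_N$. Independently, draw $I$ uniformly from $\{0,\dots,N-1\}$, and let $(x,z)=T^I(x',z')$. Since $\mu$ is invariant, the law of $(x,z)$ is at most $\mu/\eta$. In particular, $\PP(z\equiv r\bmod D)\leq1/(\eta D)$ for all $D$ and $r$.

The vector $u=x[0,4N)=x'[I,I+4N)$ is a uniformly chosen member of a random linearly independent $N$-tuple. Lemma \ref{lem:isotropic} gives an invertible matrix $B$ such that $\hat u=Bu/|Bu|$ satisfies $\|\EE[\hat u\hat u^{\top}]\|\leq2/N$.

Fix $K$ and $0\leq r<K$. Under $\mu$ conditioned on $z\equiv0\bmod K$, every block $x[iK,iK+K)$ lies almost surely in $V_K$, by \eqref{eq:stationary} and \eqref{eq:admissible}. The interval $[r,r+4N)$ meets at most $4N/K+2$ of these blocks. So $x[r,r+4N)$ lies almost surely in a fixed subspace $W_{K,r}$ of dimension at most
\[
\Big(\frac{4N}K+2\Big)\rk_f(K)\leq\frac{6N}{\min(K,N)}\rk_f(K)=:d_K.
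\]
By \eqref{eq:stationary}, we have $x[0,4N)\in W_{K,r}$ for $\mu$-almost all $(x,z)$ with $z\equiv r\bmod K$. Our random pair has a law which is absolutely continuous with respect to $\mu$. Hence $\hat u\in BW_{K,r}$ almost surely on the event $z\equiv r\bmod K$.

For any $D$, we can now apply Lemma \ref{lem:information} to $\hat u$ and $z\bmod D$, with $m=4N$ and $M=N/2$. It gives an integer $Q\leq4N/\eta$ for which \eqref{eq:one-scale} holds whenever $K\mid D$. Let $D$ run through the factorials. Some value of $Q$ occurs infinitely often, and that value works for all $K$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:moduli}]
Let $\cD$ be the set of powers of two $N$ with $\eta_N>0$. For $N\in\cD$, choose an admissible $\mu$ with $\mu(E_N)\geq\eta_N/2$, and take $Q$ from Proposition \ref{prop:one-scale}. Let $Q_N$ be the least multiple of $Q$ which is at least $N$. Passing to a multiple preserves \eqref{eq:one-scale}, and $Q_N\leq\max(Q,2N)\leq8N/\eta_N$. Thus $N/Q_N\geq\eta_N/8$, and the remaining claims follow from Proposition \ref{prop:scales}.
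\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Part (ii) follows from Lemma \ref{lem:chain} and Proposition \ref{prop:extremal}. For part (i), take $\cD$ and $Q_N$ from Theorem \ref{thm:moduli}. Since $\sum N/Q_N$ diverges, infinitely many $N=2^j\in\cD$ satisfy $Q_N\leq j^2N$. Along these, $\log Q_N/\log N\to1$. Pass to a subsequence on which $\pi_{Q_N}(p)$ converges for every prime $p$. The limits add up to at most $1$, so there is a probability distribution $w$ with $w(p)\geq\lim\pi_{Q_N}(p)$ for all $p$.

Fix $k\geq2$. For $N$ in our subsequence, let $K$ be the power of $k$ with $N\leq K<kN$. Then
\begin{align*}
\log\gcd(K,Q_N)&=\sum_{p\mid k}\min\big(\pi_k(p)\log K,\ \pi_{Q_N}(p)\log Q_N\big)\\
&\leq\big(1-\Delta(\pi_k,w)+o(1)\big)\log K.
\end{align*}
Since $\rad(K)\leq k$, inequalities \eqref{eq:rank} and \eqref{eq:moduli} give $\kappa_f(K)\geq K^{\Delta(\pi_k,w)-o(1)}$. Hence $\gamma_k(f)\geq\Delta(\pi_k,w)$.
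\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If $f$ is asymptotically shift-invariant, then $\kappa_f$ is bounded. Both conditions then hold, because $\tau>0$.

Suppose that $f$ is not asymptotically shift-invariant, and apply Theorem \ref{thm:moduli}. Let $N=2^j\in\cD$, $K=K_j$ and $L=L_j$. Since $K,L\leq klN$, we have
\[
\log\gcd(K,L)=\sum_p\min\big(\pi_k(p)\log K,\ \pi_l(p)\log L\big)\leq(1-\tau)\log(klN).
\]
Moreover, $\gcd(K,Q_N)\gcd(L,Q_N)\leq Q_N\gcd(K,L)$. Multiplying the bounds \eqref{eq:moduli} for $K$ and $L$ and using \eqref{eq:rank}, we obtain
\begin{equation}\label{eq:two-bases}
\frac{\kappa_f(K_j)\,\kappa_f(L_j)}{2^{\tau j}}\geq\frac1{144\,k^2l^2}\cdot\frac N{Q_N}.
\end{equation}
The right-hand side has a divergent sum over $\cD$, so (i) fails. If $\kappa_f(k^\alpha)$ is bounded, then the last assertion of Theorem \ref{thm:moduli} lets us assume that the right-hand side of \eqref{eq:two-bases} does not tend to zero. Then $\kappa_f(L_j)/L_j^\tau$ does not tend to zero either, so (ii) fails.
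\end{proof}

\end{document}
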